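\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newenvironment{proofclaim}{\noindent{\em Proof of the claim.}}{\hfill $\diamond$ \medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{A short proof that large minimum outdegree forces\\ immersions of transitive tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lochet's theorem that simple digraphs of large minimum
outdegree contain an immersion of the transitive tournament on $k$ vertices.
The proof uses only Menger's Theorem, and shows that outdegree $(k-1)(3k+2)/2$
suffices.
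\end{abstract}

Digraphs in this note are finite, non-empty and loopless, and may have parallel
arcs. A digraph has \textit{multiplicity} at most $m$ if no more than $m$ of its
arcs share both their tail and their head, and it is \textit{simple} if this holds
with $m=1$. An \textit{immersion} of $H$ in $D$ consists of an injection
$\varphi\colon V(H)\to V(D)$ and, for each arc $uv$ of $H$, a directed path from
$\varphi(u)$ to $\varphi(v)$ in $D$, no two of these paths sharing an arc. It is a
\textit{subdivision} when no internal vertex of a path lies on another path or in
the image of $\varphi$. An arc \textit{leaves} a set $W$ of vertices if its tail is
in $W$ and its head is not, and $d^+_D(W)$ is the number of arcs of $D$ that leave
$W$. We write $D[X]$ for the subdigraph induced by $X$, and $TT_k$ for the
transitive tournament on $k$ vertices.

Mader \cite{Mader67} proved that an undirected graph of large minimum degree
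contains a subdivision of a large clique. A construction of Thomassen
\cite{Thomassen} rules out the corresponding statement for complete digraphs, and
Mader proposed an acyclic substitute.

\begin{conjecture}[\cite{Mader85}]
For each $k$, a subdivision of $TT_k$ can be found in all simple digraphs of
sufficiently large minimum outdegree.
\end{conjecture}

DeVos, McDonald, Mohar and Scheide \cite{Devos} conjectured the weaker statement
for immersions, and established it for Eulerian digraphs. Lochet \cite{Lochet}
settled their conjecture through the following theorem. Here $F(k,l)$ denotes the
directed path on $k$ vertices with each arc replaced by $l$ parallel arcs; for
$l=\binom{k}{2}$ it contains an immersion of $TT_k$.

\begin{theorem}[\cite{Lochet}]\label{thm:lochet}
For all $k,l\geq 1$ there is an integer $f(k,l)$ such that $F(k,l)$ has an
immersion in each digraph whose multiplicity is at most $kl$ and whose minimum
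outdegree exceeds $f(k,l)$.
\end{theorem}

The proof in \cite{Lochet} gives $f(k,l)=2k^3l^2$. Gir\~ao and Letzter \cite{GL}
quote Lochet's bound for $TT_k$ as $O(k^3)$, and conjecture that a linear bound
holds.

Our aim is a simpler proof of Theorem~\ref{thm:lochet}. Lochet first finds
$F(k-1,l)$ and then looks for a last vertex. When there is none he builds a
smaller counterexample, which requires him to allow exceptional vertices of low
outdegree, to shortcut the paths already found, and to control the parallel arcs
so created. We choose the last vertex \emph{first}, and set aside $l$ outgoing arcs
per vertex through which it can be reached, wherever the rest of the immersion
turns out to lie. The induction then takes place in a subdigraph, and none of
these three devices is needed.

Several ingredients come from earlier work. The count in Claim~\ref{cl:root} is
adapted from the minimal covering argument of \cite{Lochet}.
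Claim~\ref{cl:sparse} is a special case of a theorem of Lov\'asz \cite{Lovasz},
and we include its proof. Minimal sets with a small boundary, and spanning
subdigraphs reserved for individual vertices of the immersion, both appear in the
treatment of Eulerian digraphs in \cite{Devos}.

The argument applies to every acyclic digraph, so we state it in that form.
Taking $H=F(k,l)$ and $m=kl$ below gives Theorem~\ref{thm:lochet} with
\[
f(k,l)=(k-1)(k+3)\,l\leq 2k^3l^2 .
\]
This is asymptotically best possible as $k\to\infty$: the complete digraph on $k-1$
vertices with every arc repeated $kl$ times has outdegree $k(k-2)l$, and has too few
vertices for an immersion of $F(k,l)$. Taking $H=TT_k$ and $m=1$ shows that
minimum outdegree $(k-1)(3k+2)/2$ forces an immersion of $TT_k$ in a simple digraph.

\begin{theorem}\label{thm:main}
Let $H$ be an acyclic digraph with $k$ vertices and $a$ arcs, and let $m\geq1$.
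If a digraph $D$ has multiplicity at most $m$ and minimum outdegree at least
$3a+m(k-1)$, then $D$ contains an immersion of $H$.
\end{theorem}

Say that a digraph $B$ is \textit{$l$-rooted} at a vertex $y$ if $d^+_B(W)\geq l$
for every non-empty $W\subseteq V(B)\setminus\{y\}$. We use Menger's Theorem in the
following standard form.
\begin{itemize}
\item[(M)] If $B$ is $l$-rooted at $y$ and $v_1,\dots,v_l\in V(B)\setminus\{y\}$,
repetitions allowed, then $B$ has arc-disjoint directed paths $P_1,\dots,P_l$ such
that $P_i$ goes from $v_i$ to $y$.
\end{itemize}
To obtain (M) from the usual form, add a new vertex $s$ and arcs
$sv_1,\dots,sv_l$. At least $l$ arcs leave each set that contains $s$ but not $y$,
so there are $l$ arc-disjoint directed paths from $s$ to $y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$. There is nothing to prove for $k=1$, so let $k\geq2$.
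Let $z$ be a vertex of outdegree $0$ in $H$, and let $u_1z,\dots,u_lz$ be the arcs
with head $z$, where $l\geq0$.

Choose an inclusion-minimal non-empty set $X\subseteq V(D)$ with
$d^+_D(X)\leq 2l$. Such a set exists because no arc leaves $V(D)$. Every vertex of
$D$ has outdegree at least $3l+m>2l$, so $|X|\geq2$.

\begin{claim}\label{cl:root}
$D[X]$ is $l$-rooted at some vertex $y$.
\end{claim}

\begin{proofclaim}
Call a non-empty set $W\subseteq X$ \textit{weak} if fewer than $l$ arcs of $D[X]$
leave it. We need a vertex of $X$ that lies in all weak sets. Suppose there is
none, and take weak sets $W_1,\dots,W_r$ with empty intersection and with $r$ as
small as possible. Then $r\geq2$, and the sets
\[
S_i=\bigcap_{j\neq i}W_j \qquad (1\leq i\leq r)
\]
are non-empty and pairwise disjoint. In particular they are proper subsets of $X$,
so $d^+_D(S_i)>2l$ by the choice of $X$. An arc that leaves $S_i$ either leaves $X$
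or is an arc of $D[X]$ that leaves some $W_j$. As no arc leaves two of the sets
$S_i$, we get the contradiction
\[
2lr<\sum_{i=1}^r d^+_D(S_i)\leq d^+_D(X)+\sum_{j=1}^r d^+_{D[X]}(W_j)
\leq 2l+lr\leq 2lr .
\]
\end{proofclaim}

Among the spanning subdigraphs of $D[X]$ that are $l$-rooted at $y$, let $B$ be one
with the fewest arcs.

\begin{claim}\label{cl:sparse}
Each vertex $v\in X\setminus\{y\}$ has outdegree at most $l$ in $B$.
\end{claim}

\begin{proofclaim}
By (M), $B$ has $l$ arc-disjoint directed paths from $v$ to $y$. If $v$ has
outdegree greater than $l$ in $B$, some arc $e$ of $B$ with tail $v$ lies on none of
them. Consider a non-empty set $W\subseteq X\setminus\{y\}$. If $v\in W$, each of
the $l$ paths has an arc leaving $W$. If $v\notin W$, then $e$ does not leave $W$.
In both cases $d^+_{B-e}(W)\geq l$, so $B-e$ is $l$-rooted at $y$, contrary to the
choice of $B$.
\end{proofclaim}

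Let $D'$ be $D[X]$ with the arcs of $B$ and the vertex $y$ deleted; it is non-empty
since $|X|\geq 2$. In passing from $D$ to $D'$, a vertex of $X\setminus\{y\}$ loses
the following outgoing arcs: at most $2l$ that leave $X$, at most $l$ that belong
to $B$, and at most $m$ with head $y$. Hence $D'$ has minimum outdegree at least
\[
3a+m(k-1)-3l-m=3(a-l)+m(k-2).
\]
As $H-z$ has $k-1$ vertices and $a-l$ arcs, it has an immersion in $D'$ by
induction. Let $v_i$ be the image of $u_i$. By (M), $B$ has arc-disjoint directed
paths $P_1,\dots,P_l$ from $v_1,\dots,v_l$ to $y$. These paths use no arc of $D'$,
and $y\notin V(D')$. Mapping $z$ to $y$ and each arc $u_iz$ to $P_i$ therefore
completes an immersion of $H$ in $D$.
\end{proof}

\end{document}
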